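\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[No boundary defects under weak anchoring]{Nematic liquid crystals: absence of boundary defects under weak anchoring for general elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
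Stable equilibria of a nematic liquid crystal with the full four-constant Oseen--Frank energy are shown to have no defects on or near the boundary, both without anchoring and for weak anchoring of any finite strength. The domain is only required to be Lipschitz, the surface energy to be bounded, and the Frank coefficients to satisfy the strict Ericksen inequalities. More precisely, minimizers are H\"older continuous in a boundary layer whose width is bounded below in terms of the extrapolation length. For tangential anchoring this determines the size of the core of a boojum. Chirality, magnetic fields and dielectric coupling are admitted.

No closeness of the Frank coefficients is assumed. The result fails when Ericksen's splay inequality becomes an equality, and if one of the inequalities is reversed, the energy is unbounded below on some Lipschitz domain.
\end{abstract}

\maketitle

\section{Introduction}

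In the Oseen--Frank and Ericksen--Leslie theories, a nematic liquid crystal in a container $\Omega\subset\R^3$ is described by a unit vector field $d$, the director, and its defects are the points at which $d$ is discontinuous. The elastic energy density is
\begin{equation}\label{eq:psi}
\begin{split}
\psi(d,\nabla d)={}&k_1(\diver d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2\\
&+k_{24}\big[\tr(\nabla d)^2-(\diver d)^2\big],\qquad k_{24}:=k_2+k_4 .
\end{split}
\end{equation}
A wall may act on the director in several ways, see \cite{Bal17,Vir94}. Under \emph{strong anchoring} the boundary values of $d$ are prescribed, and the saddle-splay coefficient $k_{24}$ plays no role. This is an idealization of \emph{weak anchoring}, where $d$ is free on $\partial\Omega$ and a bounded surface energy is added. If the surface energy vanishes, one speaks of \emph{no anchoring} and obtains the natural boundary condition
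\begin{equation}\label{eq:nbc}
(I-d\otimes d)\,\frac{\partial\psi}{\partial(\nabla d)}\,\nu=0\quad\text{on }\partial\Omega,
\end{equation}
where $\nu$ is the outer unit normal. This condition is nonlinear and involves all four coefficients.

Hieber, Li and Wilke \cite{HLW25} proved that the general Ericksen--Leslie system subject to \eqref{eq:nbc} is locally strongly well-posed on $C^3$-domains. Their solutions have no defects. They also recall Virga's remark that boundary conditions are a frequent cause of defects. This raises the question whether \eqref{eq:nbc}, or its version with a surface energy, can hold a defect at the wall in a stable equilibrium.

Let us review what is known. Hardt, Kinderlehrer and Lin \cite{HKL86,HKL88} showed that minimizers are analytic in $\Omega$ outside a closed set of Hausdorff dimension less than one. In the isotropic case $\psi=|\nabla d|^2$, the monotonicity formula gives much more. Interior defects are isolated \cite{SU82}, and in smooth domains there are no defects at the boundary, neither for smooth strong anchoring \cite{SU83} nor, by a theorem of Contreras, Lamy and Rodiac \cite{CLR15}, for weak anchoring. For unequal Frank coefficients no monotonicity formula is available, and Lin and Liu \cite{LL01} asked whether defects are still isolated and whether minimizers are still smooth near the boundary. The boundary question was recently answered for smooth strong anchoring on smooth domains by Dai, Fu, Wang and Wang \cite{DFWW26}. To our knowledge, it has remained open for weak anchoring and for \eqref{eq:nbc}.

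The aim of this article is to settle these two cases. We show that under the strict Ericksen inequalities \cite{Eri66} every local minimizer is H\"older continuous near the boundary, for every bounded surface energy and on every bounded Lipschitz domain. Thus neither anisotropy, nor saddle-splay, nor edges and corners, nor a rough pattern of the easy axis can hold a defect at a wall of finite anchoring strength. In particular, the boojums which tangential anchoring forces on a sphere have continuous cores, and we determine their size. We also show that the Ericksen inequalities cannot be dispensed with. Our results are static and concern the boundary. We do not decide whether interior defects are isolated, and we make no claim about singularities of the flow.

The main idea is taken from \cite{DFWW26}: a one-sided inner variation gives a sign to the force on the wall, and in three dimensions this force is invariant under scaling. It is a nonlinear relative of the Rellich identities and translation arguments used for linear problems on Lipschitz domains \cite{DK90,Sav98}. There are three difficulties in the present situation. First, the force has the opposite direction, since a free wall attracts distortions, and its sign depends on $k_{24}$. This is where the Ericksen inequalities enter. Secondly, a Lipschitz boundary need not contain a smooth piece on which Cauchy data could be used. We show instead that if the force vanishes on a piece of the boundary, then the director extends across it by a constant \emph{as a minimizer}, so that interior analyticity applies. Thirdly, regularity for small energy cannot be deduced from linear Schauder theory on such domains. We therefore treat maps into spheres of all radii, including infinite radius, at the same time. A single blow-up argument then yields the decay of the energy without any smallness assumption.

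This article is organized as follows. Section 2 contains the assumptions and the main results. In Section 3 we introduce the rescaled problems, and Section 4 is devoted to energy bounds and compactness. In Section 5 we study the force on the boundary and prove a Liouville theorem. The main results are proved in Section 6.

We write $B_r(x)$ for open balls in $\R^3$, $B_r=B_r(0)$, $x=(x',x_3)$ and $\nabla d=(\partial_jd_i)_{i,j}$. The $s$-dimensional Hausdorff measure is $\cH^s$.

\section{The weak anchoring problem and Main Results}

Our assumptions on the coefficients and on the domain are the following.
\begin{itemize}
\item[(E)] The Frank coefficients satisfy the strict Ericksen inequalities
$$k_3>0,\qquad 0<k_{24}<2\min\{k_1,k_2\}.$$
\item[(L)] $\Omega\subset\R^3$ is a bounded domain, and there are $L,r_0>0$ such that for each $x_0\in\partial\Omega$, after a rigid motion taking $x_0$ to $0$,
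$$\Omega\cap B_{r_0}=\{x_3>h(x')\}\cap B_{r_0}$$
for an $L$-Lipschitz function $h:\R^2\to\R$ with $h(0)=0$.
\end{itemize}
Condition (F) of \cite{HLW25} requires $0<k_{24}\le\min\{k_1,k_2,k_3\}$ and hence implies (E). To treat all lower order terms at once, we use the following notion.

\begin{definition}
Let $\ell\in(0,r_0]$ and $\beta\in(0,1]$. A map $d\in H^1(\Omega;\Sp)$ is an \emph{$(\ell,\beta)$-almost minimizer} if
\begin{equation}\label{eq:am}
\int_{\Omega\cap B}\psi(d,\nabla d)\le\big(1+(r/\ell)^\beta\big)\int_{\Omega\cap B}\psi(u,\nabla u)+(r/\ell)^\beta r
\end{equation}
for every ball $B\subset\R^3$ of radius $r\le\ell$ and every $u\in H^1(\Omega;\Sp)$ which agrees with $d$ outside a compact subset of $B$.
\end{definition}

Note that no condition is imposed on $u$ on $\partial\Omega\cap B$.

\begin{theorem}\label{thm:main}
Assume {\rm(E)} and {\rm(L)} and let $\beta\in(0,1]$. There are $\alpha,c,C>0$, depending only on the Frank coefficients, $L$ and $\beta$, such that every $(\ell,\beta)$-almost minimizer $d$ is continuous on
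$$\{x\in\overline\Omega:\dist(x,\partial\Omega)\le c\ell\},$$
and for all $x,y$ in this set
\begin{equation}\label{eq:holder}
|d(x)-d(y)|\le C\,(|x-y|/\ell)^\alpha .
\end{equation}
\end{theorem}

We apply this to the total energy
$$
\cF(d)=\int_\Omega\big[\psi(d,\nabla d)+f(x,d,\nabla d)\big]\,dx+\int_{\partial\Omega}g(x,d)\,d\cH^2-\cD(d).
$$
Here $f$ and $g$ are Borel functions with
$$|f(x,z,P)|\le K_0(1+|P|),\qquad 0\le g\le w,$$
for some $K_0,w\in(0,\infty)$. The term $f$ accounts for chirality and for applied fields, and $w$ is the anchoring strength. The dielectric term $\cD$ is either zero or
$$
\cD(d)=\min\Big\{\int_\Omega\epsilon_\perp|\nabla\phi|^2+\epsilon_a(d\cdot\nabla\phi)^2\,dx:\ \phi-\phi_0\in H^1_0(\Omega)\Big\},
$$
with $\epsilon_\perp>0$, $\epsilon_\perp+\epsilon_a>0$ and a given Lipschitz function $\phi_0$. If $f=0$ and $\cD=0$, we write $\cF_0$ for $\cF$. Under (E), minimizers of $\cF_0$ exist by the direct method whenever $g$ is continuous in $d$.

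\begin{theorem}\label{thm:weak}
Assume {\rm(E)} and {\rm(L)}.
\begin{itemize}
\item[a)] Every local minimizer of $\cF$ in $H^1(\Omega;\Sp)$ is H\"older continuous in a neighborhood of $\partial\Omega$ in $\overline\Omega$.
\item[b)] Every minimizer of $\cF_0$ satisfies the conclusion of Theorem \ref{thm:main} with $\ell=\min\{r_0,1/w\}$ and with constants depending only on the Frank coefficients and $L$.
\item[c)] There is $w_0>0$, depending only on the Frank coefficients and $\Omega$, such that for $w\le w_0$ every minimizer of $\cF_0$ is continuous on $\overline\Omega$.
\item[d)] Let $\partial\Omega$ be of class $C^2$ with a component which is not a torus, and let $g(x,d)=w(d\cdot\nu(x))^2$. Then there is $C_1$, independent of $w$, such that for large $w$ every minimizer of $\cF_0$ satisfies
$$C_1^{-1}w^\alpha\le[d]_{C^\alpha(\partial\Omega)}\le C_1w^\alpha,$$
with $\alpha$ from {\rm b)}. More precisely, there is $x\in\partial\Omega$ with $d(x)=\pm\nu(x)$, and for each such $x$ there is $y\in\partial\Omega$ with $|x-y|\le C_1/w$ and $|d(y)\cdot\nu(y)|\le1/4$.
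\end{itemize}
\end{theorem}

The next result explains the role of assumption (E).

\begin{theorem}\label{thm:sharp}
Let $k_1,k_2,k_3>0$.
\begin{itemize}
\item[a)] If $k_{24}=2k_1\le2k_2$, then for every bounded Lipschitz domain $\Omega$ and every $x_0\in\partial\Omega$ there is a minimizer of $\int_\Omega\psi$ in $H^1(\Omega;\Sp)$ which is discontinuous at $x_0$.
\item[b)] If $k_{24}<0$ or $k_{24}>2\min\{k_1,k_2\}$, then there is a bounded Lipschitz domain $\Omega$ such that $\int_\Omega\psi$ is unbounded below on $H^1(\Omega;\Sp)$.
\end{itemize}
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item[a)] The choice $f=g=\cD=0$ in Theorem \ref{thm:weak}\,a) covers all equilibria of the system in \cite{HLW25} which locally minimize the energy, including those with interior defects.
\item[b)] Up to a factor given by the elastic coefficients, $1/w$ is the extrapolation length of the wall. Theorem \ref{thm:weak}\,d) says that this is the size of the core of a boojum, and that the dependence on $w$ in \eqref{eq:holder} is optimal.
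\item[c)] If $k_1=k_2=k_3>|k_4|$, then minimizers of $\cF_0$ are minimizing harmonic maps inside $\Omega$. By \cite{SU82} and Theorem \ref{thm:weak} they have only finitely many defects.
\item[d)] The borderline cases $k_{24}=0$ and $k_{24}=2k_2<2k_1$ are not decided here. Nor do we claim that (E) is necessary for regularity on smooth domains.
\end{itemize}
\end{remarks}

\section{Functional analytic setting}

\subsection{The energy density}
Let $z\in\Sp$ and $P\in\R^{3\times3}$ with $P^{\sf T}z=0$, as is the case for $(z,P)=(d,\nabla d)$. Let $S=\tr P$ be the splay, $T=z\cdot\curl P$ the twist, and $A$ the trace-free symmetric part of the restriction of $P$ to $z^\perp$. A computation with $z=e_3$ gives $|P|^2=\frac12(S^2+T^2)+|Pz|^2+|A|^2$ and
\begin{equation}\label{eq:modes}
\psi(z,P)=\Big(k_1-\frac{k_{24}}2\Big)S^2+\Big(k_2-\frac{k_{24}}2\Big)T^2+k_3|Pz|^2+k_{24}|A|^2 .
\end{equation}
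Except in the proof of Theorem \ref{thm:sharp}, we assume (E) from now on. We replace $\psi(z,P)$ by $\psi(z,(I-z\otimes z)P)+|P^{\sf T}z|^2$, which does not change the energy of any director field. By \eqref{eq:modes}, $\psi(z,\cdot)$ is then a quadratic form, depending smoothly on $z$, with
\begin{equation}\label{eq:coer}
C^{-1}|P|^2\le\psi(z,P)\le C|P|^2,\qquad z\in\Sp,\ P\in\R^{3\times3}.
\end{equation}
The energy is invariant under simultaneous rotations of $x$ and $d$, so we may use the coordinates in (L). Unless stated otherwise, constants depend only on the Frank coefficients, $L$ and $\beta$.

\subsection{Model problems}
For $p\in\Sp$ and $\varepsilon\ge0$ let
$$
\cN_{p,\varepsilon}=\{z\in\R^3:2p\cdot z+\varepsilon|z|^2=0\}.
$$
This is the sphere $(\Sp-p)/\varepsilon$ if $\varepsilon>0$, and the plane $p^\perp$ if $\varepsilon=0$. By an \emph{epigraph} we mean a set $\{x_3>h(x')\}$ with $h$ as in (L). A \emph{model} is a triple $(G,p,\varepsilon)$, where $G$ is an epigraph or $G=\R^3$. Given a model, we set $\cN=\cN_{p,\varepsilon}$ and, for maps $v$ with values in $\cN$,
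$$
W(v,\nabla v)=\psi(p+\varepsilon v,\nabla v),\qquad E(v;R)=\int_{G\cap B_R}W(v,\nabla v)\,dx .
$$
A \emph{competitor for $v$ in $B_R$} is a map $u\in H^1(G\cap B_R;\cN)$ which agrees with $v$ outside a compact subset of $B_R$. We extend it by $v$. A map $v:G\to\cN$ is an \emph{entire minimizer} if, for every $R$, it belongs to $H^1(G\cap B_R)$ and $E(v;R)\le E(u;R)$ for all competitors $u$ in $B_R$.

If $z_0\in\cN$, then $\cN-z_0=\cN_{p+\varepsilon z_0,\varepsilon}$. Replacing $(v,p)$ by $(v-z_0,p+\varepsilon z_0)$ changes neither $\nabla v$ nor $p+\varepsilon v$. We call this \emph{recentering} at $z_0$.

For an epigraph $G$, the reflection $\sigma(x)=(x',2h(x')-x_3)$ is a volume preserving involution which fixes $\partial G$ and has Lipschitz constant at most $\kappa:=1+2L$. We extend $v$ by setting $\bar v=v$ on $G$ and $\bar v=v\circ\sigma$ outside $G$. Then $\bar v$ has values in $\cN$ and
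\begin{equation}\label{eq:refl}
\int_{B_R}|\nabla\bar v|^2\le C\int_{G\cap B_{\kappa R}}|\nabla v|^2 .
\end{equation}
For $G=\R^3$ we put $\bar v=v$.

\subsection{Two results of Hardt, Kinderlehrer and Lin}
The first is the interior regularity theorem of \cite{HKL86}. For $\varepsilon=0$ it is the analyticity of solutions to linear elliptic systems with constant coefficients.

\begin{proposition}\label{prop:HKL}
Let $U\subset\R^3$ be open, and suppose that $v\in H^1_{\rm loc}(U;\cN)$ minimizes $\int_B W$ under compactly supported perturbations, for every ball $B\Subset U$. Then $v$ is real analytic outside a relatively closed set $\Sigma\subset U$ with $\cH^1(\Sigma)=0$.
\end{proposition}

The second is the projection argument of \cite{HKL88}. We recall its proof, since we need a constant which is independent of $\varepsilon$.

\begin{lemma}\label{lem:proj}
Let $U\subset\R^3$ be open and bounded, $Z\subset U$ measurable, and $F\in H^1(U;\R^3)$ with $F\in\cN$ a.e.\ in $U\setminus Z$. Then there is $u\in H^1(U;\cN)$ with $u=F$ a.e.\ in $U\setminus Z$ and
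$$\int_Z|\nabla u|^2\le C\int_Z|\nabla F|^2,$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
If $\cN$ is a plane, we project orthogonally. Otherwise we may assume $\cN=\Sp$, because the assertion is invariant under translations and dilations of the target. For $|a|<1/2$ let $\pi_a(y)=(y-a)/|y-a|$. Since $\int_{B_{1/2}}|y-a|^{-2}da$ is bounded uniformly in $y$, Fubini's theorem yields $a\in B_{1/2}$ such that $\{F=a\}$ is a null set and
$$\int_Z\frac{|\nabla F|^2}{|F-a|^2}\le C\int_Z|\nabla F|^2 .$$
The maps $(F-a)/\max\{|F-a|,\delta\}$ are bounded in $H^1(U)$ as $\delta\to0$. Hence $\pi_a\circ F\in H^1(U;\Sp)$, and its gradient is bounded by $|\nabla F|/|F-a|$. The maps $\pi_a|_{\Sp}$ are diffeomorphisms of $\Sp$ with uniformly Lipschitz inverses, so $u=(\pi_a|_{\Sp})^{-1}\circ\pi_a\circ F$ has the required properties.
\end{proof}

\section{Energy bounds and compactness}

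For $d\in H^1(\Omega;\Sp)$ we consider the scale invariant quantity
$$\Theta(x,r)=\frac1r\int_{\Omega\cap B_r(x)}|\nabla d|^2 .$$
The universal bound of \cite{HKL88} holds up to a free boundary.

\begin{lemma}\label{lem:bound}
There is $M$ such that every $(\ell,\beta)$-almost minimizer satisfies $\Theta(x,r)\le M$ for all $x\in\R^3$ and $r\le\ell/2$.
\end{lemma}

\begin{proof}
Write $m(s)=s\,\Theta(x,s)$. For $r\le s<t\le2r$ choose $\eta\in C_c^\infty(B_t(x);[0,1])$ with $\eta=1$ on $B_s(x)$ and $|\nabla\eta|\le2/(t-s)$. We apply Lemma \ref{lem:proj}, with target $\Sp$, to $F=(1-\eta)d$ and $Z=\Omega\cap\operatorname{supp}\eta$. Then \eqref{eq:am} and \eqref{eq:coer} give
$$m(s)\le C\big(m(t)-m(s)\big)+\frac{Cr^3}{(t-s)^2}+Cr .$$
Adding $Cm(s)$ to both sides, we obtain $m(s)\le\theta m(t)+r^3(t-s)^{-2}+r$ with $\theta=C/(C+1)<1$. The standard iteration lemma \cite[Chapter V, Lemma 3.1]{Gia83} yields $m(r)\le Mr$.
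\end{proof}

Next we prove a version of the compactness theorems of \cite{HKL88,Luc88} in which both the domain and the target vary. Let $(G_j,p_j,\varepsilon_j)$ be models with targets $\cN_j$ and energies $E_j$, let $R_j\to\infty$, and let $v_j\in H^1(G_j\cap B_{R_j};\cN_j)$. We call $(v_j)$ \emph{asymptotically minimizing} if for every $\rho>0$ we have $\limsup_jE_j(v_j;\rho)<\infty$, and there are $\omega_j\to0$ such that
\begin{equation}\label{eq:asym}
E_j(v_j;\rho)\le(1+\omega_j)E_j(u;\rho)+\omega_j
\end{equation}
for all large $j$ and all competitors $u$ for $v_j$ in $B_\rho$.

\begin{proposition}\label{prop:comp}
Let $(v_j)$ be asymptotically minimizing and $\varepsilon_j\to\varepsilon\in[0,\infty)$. Suppose that either all $G_j$ are epigraphs or all are equal to $\R^3$. Then there are a model $(G,p,\varepsilon)$ of the same kind and an entire minimizer $v$ such that, along a subsequence,
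$$
\one_{G_j}\nabla v_j\to\one_G\nabla v\ \text{ in }L^2_{\rm loc}(\R^3),\qquad
p_j+\varepsilon_j\bar v_j\to p+\varepsilon\bar v\ \text{ a.e.}
$$
\end{proposition}

\begin{proof}
We treat epigraphs. For $\R^3$ one omits the reflections.

\emph{Step 1: The limit.} We recenter $v_j$ at a point of $\cN_j$ nearest to the mean value of $\bar v_j$ over $B_1$. The new mean value $m_j$ satisfies $|m_j|\le|\bar v_j-m_j|$ a.e. By \eqref{eq:refl} and Poincar\'e's inequality, $(\bar v_j)$ is therefore bounded in $H^1_{\rm loc}(\R^3)$. Along a subsequence, $p_j\to p$, the functions $h_j$ defining $G_j$ converge locally uniformly to some $h$ with epigraph $G$, and $\bar v_j\to V$ weakly in $H^1_{\rm loc}$, strongly in $L^2_{\rm loc}$ and a.e. We may also assume that $|\nabla\bar v_j|^2dx$ converges weakly to a Radon measure $\lambda$.

Passing to the limit in the equation defining $\cN_j$, we find $V\in\cN=\cN_{p,\varepsilon}$ a.e. The reflections $\sigma_j$ preserve volume and converge locally uniformly to $\sigma$. So $\bar v_j=\bar v_j\circ\sigma_j$ implies $V=V\circ\sigma$, that is, $V=\bar v$ for $v=V|_G$.

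Write $\psi(z,P)=|H(z)P|^2$, where $H(z)$ is a positive definite operator on $\R^{3\times3}$ depending continuously on $z$. The coefficients $\one_{G_j}H(p_j+\varepsilon_j\bar v_j)$ are bounded and converge a.e. Hence
\begin{equation}\label{eq:weak}
\one_{G_j}H(p_j+\varepsilon_j\bar v_j)\nabla\bar v_j\rightharpoonup\one_GH(p+\varepsilon\bar v)\nabla\bar v\quad\text{in }L^2_{\rm loc},
\end{equation}
and $E(v;\rho)\le\liminf_jE_j(v_j;\rho)$ for every $\rho$.

\emph{Step 2: Transfer of competitors.} There are uniformly Lipschitz maps $\Xi_j:\cN\to\cN_j$ which converge to the identity in $C^1_{\rm loc}$. Indeed, if $\varepsilon>0$, take $\Xi_j(z)=(p+\varepsilon z-p_j)/\varepsilon_j$. If $\varepsilon=0$, choose rotations $Q_j\to I$ with $Q_jp=p_j$ and take the inverse stereographic projections
$$\Xi_j(z)=Q_j\,\frac{z-\frac12\varepsilon_j|z|^2p}{1+\frac14\varepsilon_j^2|z|^2}.$$
Let $u$ be a competitor for $v$ in $B_R$. Then $\bar u=\bar v$ outside $B_{\kappa R}$, and $\Xi_j\circ\bar u\to\bar u$ strongly in $H^1_{\rm loc}$ by dominated convergence.

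Fix $\rho>\kappa R$ with $\lambda(\partial B_\rho)=0$, and let $0<\delta<\rho-\kappa R$. Choose $\eta\in C_c^\infty(B_\rho;[0,1])$ with $\eta=1$ on $B_{\rho-\delta}$, and put
$$F_j=\eta\,\Xi_j\circ\bar u+(1-\eta)\bar v_j .$$
Lemma \ref{lem:proj} with $Z=\{0<\eta<1\}$ yields $u_j\in H^1(B_\rho;\cN_j)$, which equals $\Xi_j\circ\bar u$ on $B_{\rho-\delta}$ and $\bar v_j$ near $\partial B_\rho$. On the shell $Y_\delta=\overline B_\rho\setminus B_{\rho-\delta}$ we have $\Xi_j\circ\bar u-\bar v_j\to0$ in $L^2$. Therefore
$$\limsup_j\int_{Y_\delta}|\nabla u_j|^2\le C\lambda(Y_\delta)+C\int_{Y_\delta}|\nabla\bar v|^2,$$
and the right-hand side tends to zero as $\delta\to0$. Inserting $u_j$ into \eqref{eq:asym} and letting first $j\to\infty$ and then $\delta\to0$, we obtain
$$\limsup_jE_j(v_j;\rho)\le E(u;\rho).$$

\emph{Step 3: Conclusion.} Steps 1 and 2 give $E(v;\rho)\le E(u;\rho)$, hence $E(v;R)\le E(u;R)$. Thus $v$ is an entire minimizer. The choice $u=v$ shows that $E_j(v_j;\rho)\to E(v;\rho)$ for arbitrarily large $\rho$. So the convergence in \eqref{eq:weak} is strong. Since $H^{-1}$ is bounded and continuous, the assertion follows.
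\end{proof}

\section{The force on the boundary}

Throughout this section, $v$ is an entire minimizer for a model $(G,p,\varepsilon)$ with $G=\{x_3>h(x')\}$. The flux of vertical momentum associated with $v$ is the vector field
\begin{equation}\label{eq:flux}
J=W(v,\nabla v)\,e_3-\Big(\frac{\partial W}{\partial(\nabla v)}\Big)^{\sf T}\partial_3v .
\end{equation}
It is quadratic in $\nabla v$, with coefficients which are continuous functions of $p+\varepsilon v$. In particular, $|J|\le C|\nabla v|^2$. We define the distribution
$$\mu_v(\varphi)=-\int_GJ\cdot\nabla\varphi\,dx,\qquad\varphi\in C_c^\infty(\R^3).$$

\subsection{Positivity}

\begin{lemma}\label{lem:force}
For $0\le\varphi\in C_c^\infty(\R^3)$ and $t>0$ let
$$G_t^\varphi=\{x:0<x_3-h(x')<t\varphi(x',h(x'))\}.$$
Then
\begin{equation}\label{eq:strip}
\limsup_{t\downarrow0}\frac1t\int_{G_t^\varphi}W(v,\nabla v)\le\mu_v(\varphi).
\end{equation}
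Consequently, $\mu_v$ is a nonnegative Radon measure, and
\begin{equation}\label{eq:mass}
\mu_v(B_R)\le\frac CR\int_{G\cap B_{2R}}|\nabla v|^2,\qquad R>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\operatorname{supp}\varphi\subset B_R$. For small $t>0$, the map $\Phi_t(x)=x+t\varphi(x)e_3$ is a diffeomorphism of $\R^3$ which preserves $B_R$ and is increasing on vertical lines. It maps $G$ into $G$, and $G\setminus\Phi_t(G)=G_t^\varphi$ up to a null set. As no boundary values are prescribed, $v\circ\Phi_t$ is a competitor for $v$ in $B_R$. A change of variables gives
\begin{align*}
E(v\circ\Phi_t;R)&=\int_{\Phi_t(G)\cap B_R}\frac{W\big(v,\nabla v+t\,\partial_3v\otimes(\nabla\varphi\circ\Phi_t^{-1})\big)}{1+t\,\partial_3\varphi\circ\Phi_t^{-1}}\\
&=E(v;R)-\int_{G_t^\varphi}W(v,\nabla v)-t\int_{\Phi_t(G)}J\cdot\nabla\varphi+O(t^2).
\end{align*}
Minimality and dominated convergence yield \eqref{eq:strip}. Since $W\ge0$ by (E), the distribution $\mu_v$ is nonnegative, hence a measure. Testing with a cut-off function between $B_R$ and $B_{2R}$ gives \eqref{eq:mass}.
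\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
If $\mu_v$ vanishes in a neighborhood of some point $x_0\in\partial G$, then $v$ is constant.
\end{lemma}

\begin{proof}
Choose $\varphi\ge0$ with $\varphi=1$ near $x_0$ and $\mu_v(\varphi)=0$. By \eqref{eq:strip} and \eqref{eq:coer}, there is an open disc $D\subset\R^2$ with
$$\frac1t\int_D\int_0^t|\nabla v|^2(x',h(x')+s)\,ds\,dx'\to0\qquad\text{as }t\downarrow0 .$$
The averages $a_t(x')=t^{-1}\int_0^tv(x',h(x')+s)\,ds$ converge in $L^2(D)$ to the trace of $v$. By the chain rule and Jensen's inequality, $\int_D|\nabla a_t|^2\to0$. So the trace of $v$ over $D$ is a constant $q\in\cN$.

The set $U=G\cup(D\times\R)$ is open and connected. Define $\tilde v=v$ on $G$ and $\tilde v=q$ on $U\setminus G$. Then $\tilde v\in H^1_{\rm loc}(U;\cN)$. Let $B\Subset U$ be a ball, and let $u\in H^1(B;\cN)$ agree with $\tilde v$ near $\partial B$. The restriction of $u$ to $G\cap B$ defines a competitor for $v$. Since $W\ge0$,
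$$\int_BW(u,\nabla u)\ge\int_{G\cap B}W(u,\nabla u)\ge\int_{G\cap B}W(v,\nabla v)=\int_BW(\tilde v,\nabla\tilde v).$$
By Proposition \ref{prop:HKL}, $\tilde v$ is real analytic on $U\setminus\Sigma$, where $\Sigma$ is relatively closed and $\cH^1(\Sigma)=0$. Such a set does not disconnect $U$. As $\tilde v=q$ on the nonempty open set $U\setminus\overline G$, it follows that $\tilde v=q$ a.e.\ in $U$.
\end{proof}

\begin{proposition}[Liouville theorem]\label{prop:liou}
If
$$\limsup_{R\to\infty}\frac1R\int_{G\cap B_R}|\nabla v|^2<\infty,$$
then $v$ is constant.
\end{proposition}

\begin{proof}
By \eqref{eq:mass}, $\mu_v$ has finite total mass. The maps $v_j(x)=v(jx)$ are entire minimizers on the epigraphs $j^{-1}G$, and by assumption their energies are locally bounded. By Proposition \ref{prop:comp}, a subsequence converges to an entire minimizer $v_\infty$ on an epigraph $G_\infty$. The corresponding fluxes \eqref{eq:flux}, extended by zero, converge in $L^1_{\rm loc}(\R^3)$. Hence $\mu_{v_j}(\varphi)\to\mu_{v_\infty}(\varphi)$ for every test function $\varphi$.

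Because the dimension is three, a change of variables gives
$$\mu_{v_j}(\varphi)=\int\varphi(x/j)\,d\mu_v(x)\ \longrightarrow\ \mu_v(\R^3)\,\varphi(0).$$
Thus $\mu_{v_\infty}=\mu_v(\R^3)\,\delta_0$. Applying Lemma \ref{lem:rigid} at a point of $\partial G_\infty\setminus\{0\}$, we see that $v_\infty$ is constant. But then $\mu_{v_\infty}=0$, and so $\mu_v=0$. A second application of Lemma \ref{lem:rigid} shows that $v$ is constant.
\end{proof}

\section{Proofs of the Main Results}

We begin with the decay of the energy. Note that at the boundary no smallness is assumed.

\begin{proposition}\label{prop:decay}
There are $\gamma,\delta_*,C>0$ such that the following holds for every $\Omega$ satisfying {\rm(L)} and every $(\ell,\beta)$-almost minimizer.
\begin{itemize}
\item[a)] If $x\in\partial\Omega$ and $r\le\ell/2$, then $\Theta(x,r)\le C(r/\ell)^\gamma$.
\item[b)] If $B_R(x)\subset\Omega$, $R\le\ell$ and $a:=\Theta(x,R)+(R/\ell)^\beta\le\delta_*$, then $\Theta(x,r)\le Ca\,(r/R)^{\beta/2}$ for all $r\le R$.
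\end{itemize}
\end{proposition}

\begin{proof}
By translation and scaling we may assume $x=0$ and $\ell=1$. We write $\Theta(r)=\Theta(0,r)$, which is continuous in $r>0$.

a) Suppose that the assertion is false. Then for each $j$ there are a domain $\Omega_j$ and an almost minimizer $d_j$ such that $\Theta_j(r)>j\,r^{1/j}$ for some $r\le1/2$. For large $j$ the opposite strict inequality holds at $r=1/2$, by Lemma \ref{lem:bound}. So there is a largest $r_j<1/2$ with
$$\varepsilon_j^2:=\Theta_j(r_j)=j\,r_j^{1/j}.$$
Since $\varepsilon_j^2\le M$, we have $r_j\le(M/j)^j\to0$. By the maximality of $r_j$,
\begin{equation}\label{eq:growth}
\Theta_j(\rho r_j)\le\rho^{1/j}\varepsilon_j^2\qquad\text{for }1\le\rho\le1/(2r_j).
\end{equation}
We use the coordinates from (L), fix $p\in\Sp$, and set
$$v_j(x)=\frac{d_j(r_jx)-p}{\varepsilon_j}.$$
This map is defined on $G_j\cap B_{1/r_j}$ for an epigraph $G_j$ and has values in $\cN_{p,\varepsilon_j}$. By \eqref{eq:growth},
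$$\int_{G_j\cap B_1}|\nabla v_j|^2=1,\qquad\int_{G_j\cap B_\rho}|\nabla v_j|^2\le\rho^{1+1/j}\quad\text{for }1\le\rho\le1/(2r_j).$$
Dividing \eqref{eq:am} on $B_{\rho r_j}$ by $r_j\varepsilon_j^2$, we obtain \eqref{eq:asym}, because for fixed $\rho$
$$(\rho r_j)^\beta\to0\qquad\text{and}\qquad\frac{(\rho r_j)^\beta\rho}{\varepsilon_j^2}=\frac{\rho^{1+\beta}\,r_j^{\beta-1/j}}j\to0 .$$
Along a subsequence $\varepsilon_j$ converges. Proposition \ref{prop:comp} then yields an entire minimizer $v$ on an epigraph $G$ with $\int_{G\cap B_1}|\nabla v|^2=1$ and $\int_{G\cap B_\rho}|\nabla v|^2\le\rho$ for $\rho\ge1$. This contradicts Proposition \ref{prop:liou}.

b) If the assertion is false, then for $j\ge2$ there are $d_j$ and $R_j$ with $a_j\le j^{-2}$, and a largest $r_j<R_j$ such that
$$\varepsilon_j^2:=\Theta_j(r_j)=j\,a_j\,(r_j/R_j)^{\beta/2}.$$
Here $\varepsilon_j^2\le1/j\to0$. Moreover $r_j/R_j\to0$, since $\Theta_j(r_j)\le a_jR_j/r_j$. We have $\Theta_j(\rho r_j)\le\rho^{\beta/2}\varepsilon_j^2$ for $1\le\rho\le R_j/r_j$, and $r_j^\beta/\varepsilon_j^2\le1/j$ because $R_j^\beta\le a_j$. Rescaling as in a), we obtain an entire minimizer $v$ for a model $(\R^3,p,0)$ with
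$$\int_{B_1}|\nabla v|^2=1,\qquad\int_{B_\rho}|\nabla v|^2\le\rho^{3/2}\quad\text{for }\rho\ge1 .$$
This map solves a linear elliptic system with constant coefficients. Hence $\sup_{B_{\rho/2}}|\nabla v|^2\le C\rho^{-3}\int_{B_\rho}|\nabla v|^2\to0$ as $\rho\to\infty$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $2\alpha=\min\{\gamma,\beta/2\}$ and let $c_1\le1/4$ be small. Consider $x\in\overline\Omega$ with $R:=\dist(x,\partial\Omega)\le c_1\ell$, and let $x_0\in\partial\Omega$ be a nearest point. If $R\le r\le c_1\ell$, then $B_r(x)\subset B_{2r}(x_0)$, and Proposition \ref{prop:decay}\,a) gives
\begin{equation}\label{eq:morrey}
\Theta(x,r)\le C(r/\ell)^{2\alpha}.
\end{equation}
If $R>0$, it follows that $\Theta(x,R)+(R/\ell)^\beta\le C(R/\ell)^{2\alpha}\le\delta_*$, provided $c_1$ is small enough. By Proposition \ref{prop:decay}\,b), the estimate \eqref{eq:morrey} then holds for $r<R$ as well.

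The reflection $\sigma$ is bi-Lipschitz. So in the coordinates of (L) at any boundary point, the extension $\bar d$ satisfies
$$\int_{B_r(y)}|\nabla\bar d|^2\le Cr\,(r/\ell)^{2\alpha}\qquad\text{whenever }B_r(y)\subset B_{c_2\ell},$$
for some $c_2>0$. Morrey's Dirichlet growth theorem yields \eqref{eq:holder} for $x,y\in\overline\Omega\cap B_{c_2\ell/2}$. With $c=c_2/8$, this proves \eqref{eq:holder} for all $x,y$ in the layer with $|x-y|\le c\ell$. For the remaining pairs it follows from $|d|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $B$ be a ball of radius $r\le r_0/2$, and let $u\in H^1(\Omega;\Sp)$ agree with $d$ outside a compact subset of $B$. We abbreviate $I(u)=\int_{\Omega\cap B}\psi(u,\nabla u)$. By (L), the surface energies of $u$ and $d$ differ by at most $C_Lwr^2$, where $C_L$ depends only on $L$.

a) In this part constants may depend on all data of $\cF$, and $r\le1$. By Young's inequality,
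$$\int_{\Omega\cap B}|f(x,u,\nabla u)|\le CrI(u)+Cr^2,$$
and the same holds for $d$. Let $\phi_u$ be the potential which realizes $\cD(u)$. It solves a scalar equation in divergence form whose ellipticity constants do not depend on $u$. By the theorem of De Giorgi and Nash up to the boundary \cite[Theorem 8.29]{GT01}, it is bounded in $C^{\beta/2}(\overline\Omega)$, with $\beta\in(0,1]$ and the bound independent of $u$. Using $\phi_u$ as a trial function for $\cD(d)$, and then Caccioppoli's inequality, we find
$$\cD(d)-\cD(u)\le C\int_{\Omega\cap B}|\nabla\phi_u|^2\le Cr^{1+\beta}.$$

Now let $d$ be a local minimizer. In verifying \eqref{eq:am} we may assume $I(u)\le I(d)$. Then $\|u-d\|_{H^1}^2\le CI(d)+Cr^3$, which tends to zero as $r\to0$, uniformly in the center of $B$. For small $r$ we therefore have $\cF(d)\le\cF(u)$, and hence
$$(1-Cr)I(d)\le(1+Cr)I(u)+Cr^{1+\beta}.$$
So $d$ is an $(\ell,\beta)$-almost minimizer for some $\ell>0$, and Theorem \ref{thm:main} applies.

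b) A minimizer of $\cF_0$ satisfies $I(d)\le I(u)+C_Lwr^2$. It is thus an $(\ell',1)$-almost minimizer with $\ell'=\min\{r_0/2,1/(C_Lw)\}$, and $\ell'$ is comparable to $\ell$.

c) For small $w$ we have $\ell'=r_0/2$. By Theorem \ref{thm:main} it suffices to consider points $x$ with $\dist(x,\partial\Omega)>c\ell'/2$. Fix $R\le c\ell'/2$ with $R/\ell'\le\min\{1,\delta_*/2\}$. Comparison with a constant map gives $\int_\Omega\psi(d,\nabla d)\le w\cH^2(\partial\Omega)$. Hence $\Theta(x,R)\le\delta_*/2$ at all these points, if $w$ is small. Proposition \ref{prop:decay}\,b) and Morrey's theorem show that $d$ is continuous there.

d) The upper bound follows from b). In particular, $d-(d\cdot\nu)\nu$ is a continuous tangent field on $\partial\Omega$. One component of $\partial\Omega$ has nonzero Euler characteristic, so this field has a zero. Let $x$ be any zero, so that $d(x)=\pm\nu(x)$.

Let $K\ge4$, $r=K/w$ and $\delta=r/\sqrt K$, where $w$ is so large that $r$ is small. Choose a unit vector $\xi\perp\nu(x)$ and $\eta\in C_c^\infty(B_r(x);[0,1])$ with $\eta=1$ on $B_{r-\delta}(x)$ and $|\nabla\eta|\le2/\delta$. Apply Lemma \ref{lem:proj} to $\eta\xi+(1-\eta)d$ with $Z=\Omega\cap\{0<\eta<1\}$, and compare $d$ with the resulting map. For $s\le r$ put
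$$m(s)=\int_{\Omega\cap B_s(x)}|\nabla d|^2+w\int_{\partial\Omega\cap B_s(x)}(d\cdot\nu)^2\,d\cH^2 .$$
Since $\partial\Omega$ is of class $C^2$, we have $|\xi\cdot\nu|\le Cr$ on $\partial\Omega\cap B_r(x)$, and the part of $\partial\Omega$ in $B_r(x)\setminus B_{r-\delta}(x)$ has area at most $Cr\delta$. Therefore
\begin{equation}\label{eq:core}
m(r)\le C\int_{\Omega\cap B_r(x)\setminus B_{r-\delta}(x)}|\nabla d|^2+C\Big(\frac{r^2}\delta+wr\delta+wr^4\Big).
\end{equation}
The same argument proves \eqref{eq:core} with any radius $s\in[r/2,r]$ in place of $r$ and the same $\delta$.

We now choose a good radius. The proof of Lemma \ref{lem:bound}, with the error term $Cr$ replaced by $Cwr^2$, gives $\int_{\Omega\cap B_r(x)}|\nabla d|^2\le C(r+wr^2)\le Cwr^2$. Averaging over $s\in[r/2,r]$, we find $s$ such that the Dirichlet integral over $\Omega\cap B_s(x)\setminus B_{s-\delta}(x)$ is at most $Cwr\delta$. Since $r^2/\delta=wr\delta=wr^2/\sqrt K$, it follows that
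$$\int_{\partial\Omega\cap B_{r/2}(x)}(d\cdot\nu)^2\,d\cH^2\le\frac{m(s)}w\le Cr^2\big(K^{-1/2}+r^2\big).$$
The area of $\partial\Omega\cap B_{r/2}(x)$ is comparable to $r^2$. We fix $K$ large and then let $w$ be large. Then there is $y\in\partial\Omega\cap B_{r/2}(x)$ with $|d(y)\cdot\nu(y)|\le1/4$, while $|d(x)\cdot\nu(y)|\ge3/4$. Thus $|d(x)-d(y)|\ge1/2$ and $|x-y|\le K/w$, which proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
a) By \eqref{eq:modes}, $\psi\ge0$ and the coefficient of $S^2$ vanishes. The map $d(x)=(x-x_0)/|x-x_0|$ belongs to $H^1(\Omega;\Sp)$ and satisfies $\nabla d=(I-d\otimes d)/|x-x_0|$. So the other three terms in \eqref{eq:modes} vanish, and $d$ has zero energy.

b) Let $p=e_1$. By \eqref{eq:modes}, there is a matrix $P_0$ with $P_0p=P_0^{\sf T}p=0$ and $\psi(p,P_0)<0$. Write $P_0=a\otimes e_3+b\otimes e_2$ with $a,b\perp p$. Choose a function $\chi=\chi(x_1,x_3)$ in $C_c^\infty((-1,1)\times(0,1))$ which oscillates so rapidly in $x_3$ that
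$$I_0:=\int(1-x_3)\,\psi\big(p,\ \partial_3\chi\,P_0+\partial_1\chi\,a\otimes e_1\big)\,dx_1dx_3<0 .$$
For $\delta\in(0,1)$ consider the thin ridge
$$V_\delta=\big\{x:0\le x_3<\min\{1-|x_2|/\delta,\ 2-|x_1|\}\big\}$$
and the field $\zeta=\chi a+x_2(\partial_3\chi)b$. On $V_\delta$ we have $\nabla\zeta=\partial_3\chi\,P_0+\partial_1\chi\,a\otimes e_1+O(\delta)$, so that
$$\int_{V_\delta}\psi(p,\nabla\zeta)=2\delta I_0+O(\delta^2).$$
Fix $\delta$ such that this is negative. The director $d_s=(p+s\zeta)/|p+s\zeta|$ satisfies $\psi(d_s,\nabla d_s)=s^2\psi(p,\nabla\zeta)+O(s^3)$. For a small $s>0$, its energy on $V_\delta$ is therefore a negative number $-e_*$. Moreover, $d_s=p$ near $\{x_3=0\}$.

The base of $V_\delta$ lies in a square of side $4$. For each $k\ge1$, place $2^k$ copies of $2^{-k-2}V_\delta$ side by side over the strip $[0,1]\times[2^{-k},2^{1-k}]$. Let $\Omega$ be the union of all these copies and the box $(-1,2)^2\times(-1,0)$. Its upper boundary is the graph of a $\delta^{-1}$-Lipschitz function supported in $[0,1]^2$, so $\Omega$ is a bounded Lipschitz domain. Let $d$ be the rescaled map $d_s$ on each copy with $k\le N$, and $d=p$ elsewhere. Since the energy scales like a length,
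$$\int_\Omega\psi(d,\nabla d)=-\sum_{k=1}^N2^k\,2^{-k-2}e_*=-\frac{Ne_*}4 .$$
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal17} J.~M. Ball, \emph{Liquid crystals and their defects}, in: Mathematical Thermodynamics of Complex Fluids, Lecture Notes in Math. 2200, Springer, 2017.

\bibitem{CLR15} A. Contreras, X. Lamy, R. Rodiac, \emph{Boundary regularity of weakly anchored harmonic maps}, C. R. Math. Acad. Sci. Paris 353 (2015), arXiv:1509.04155.

\bibitem{DK90} B.~E.~J. Dahlberg, C.~E. Kenig, \emph{$L^p$ estimates for the three-dimensional systems of elastostatics on Lipschitz domains}, in: Analysis and Partial Differential Equations, Lecture Notes in Pure and Appl. Math. 122, Dekker, 1990.

\bibitem{DFWW26} Z. Dai, H. Fu, H. Wang, W. Wang, \emph{Boundary regularity for Oseen--Frank minimizers with arbitrary positive splay, twist, and bend constants}, arXiv:2608.22287 (2026).

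\bibitem{Eri66} J.~L. Ericksen, \emph{Inequalities in liquid crystal theory}, Phys. Fluids 9 (1966), 1205--1207.

\bibitem{Gia83} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{GT01} D. Gilbarg, N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HKL86} R. Hardt, D. Kinderlehrer, F.-H. Lin, \emph{Existence and partial regularity of static liquid crystal configurations}, Comm. Math. Phys. 105 (1986), 547--570.

\bibitem{HKL88} R. Hardt, D. Kinderlehrer, F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 297--322.

\bibitem{HLW25} M. Hieber, J. Li, M. Wilke, \emph{Nematic liquid crystals: Ericksen--Leslie theory with general stress tensors}, arXiv preprint (2025).

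\bibitem{LL01} F.-H. Lin, C. Liu, \emph{Static and dynamic theories of liquid crystals}, J. Partial Differential Equations 14 (2001), 289--330.

\bibitem{Luc88} S. Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J. 37 (1988), 349--367.

\bibitem{Sav98} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{SU82} R. Schoen, K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

\bibitem{SU83} R. Schoen, K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\bibitem{Vir94} E.~G. Virga, \emph{Variational Theories for Liquid Crystals}, Chapman \& Hall, 1994.

\end{thebibliography}

\end{document}
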